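# The least $W^{s,p}$ energy of circle-valued maps with a prescribed rectifiable singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand, as $(s,p)\to(1,2)$, the least $W^{s,p}$ energy of maps from a closed manifold to $S^1$ with prescribed Jacobian. The Jacobian may be any integral boundary with an upper density bound. Badran's earlier expansions required an embedded $C^{1,1}$ singular set, and $s=1$ or $p=2$. Our result settles his conjectured $W^{s,p}$ expansion near $(1,2)$ and corrects the constant term of his $H^s$ expansion. We also characterise the $C^1$ singular sets for which the constant term is finite.

## 1. Introduction

### Setting

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. Let $T\neq0$ be the boundary of an integral $(n-1)$-current. It is carried by a rectifiable set $\Sigma$, with orientation $\vec T$ and integer multiplicity $\theta\ge1$. Put
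$$\mu=\theta\,\mathcal H^{n-2}|_\Sigma,\qquad \mathbf M_2=\int_\Sigma\theta^2\,d\mathcal H^{n-2}.$$
Our only standing hypothesis is that, for some $\Lambda$,
$$\mu(B_r(x))\le\Lambda r^{n-2}\qquad\text{for all }x\in M,\ r>0.\tag{D}$$
This allows corners, self-intersections, branching and variable multiplicity.

Let $\hat T$ be the measure-valued 2-form with $\int\hat T\wedge\phi=T(\phi)$. For $u\in W^{1,1}(M,S^1)$ put $ju=u^1du^2-u^2du^1$. We say that $u$ has Jacobian $T$ if $d\,ju=2\pi\hat T$.

Let $\mathscr H(T)$ be the set of such maps with $d^*ju=0$. It is nonempty, and modulo constant phases it is parametrised by the lattice $H^1(M,2\pi\mathbb Z)$ [B, Theorem 1]. For $u_0\in\mathscr H(T)$, let $e(u_0)$ be the squared $L^2$ norm of the harmonic part of $ju_0$.

We consider $(s,p)$ near $(1,2)$ with $s\le1$ and $sp<2$, and write
$$q=sp,\qquad \varepsilon=2-sp,\qquad \sigma=(1-s)p,\qquad \eta=\sigma+\varepsilon .$$
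Set $E_{1,p}(u)=\int_M|du|^p$. For $s<1$ set
$$E_{s,p}(u)=C_{s,p}\iint_{M\times M}|u(x)-u(y)|^pK_q(x,y),\qquad C_{s,p}^{-1}=\int_{\mathbb R^n}\frac{|e^{iz_1}-1|^p}{|z|^{n+q}}\,dz .$$
Here $K_q=\frac{\pi^{n/2}}{2^q\Gamma((n+q)/2)}\int_0^\infty H_t\,t^{-1-q/2}dt$, and $H_t$ is the heat kernel. Thus $E_{s,2}(u)=\langle u,\Delta^su\rangle$ is the spectral seminorm used in [B], where $\Delta\ge0$. Our proofs apply equally to the kernel $d(x,y)^{-n-q}$.

As in [BM, B], a map $u\in W^{s,p}(M,S^1)$ has Jacobian $T$ if $u=e^{i\phi}u'$, where $\phi\in W^{s,p}$ and $u'\in W^{1,q}$ has Jacobian $T$. Let $\mathfrak m_{s,p}(T)$ be the infimum of $E_{s,p}$ over these maps. By the Hodge decomposition of $ju'$, this class is the union of the *sectors*
$$\{u_0e^{i\varphi}\in W^{s,p}:\ \varphi\in W^{s,p}+W^{1,q}\},\qquad u_0\in\mathscr H(T).$$
Let $\mathfrak m_{s,p}(u_0)$ be the infimum over one sector. Our upper bounds use $\varphi=0$, so the results also hold if one allows only $\varphi\in W^{s,p}$, as in [B].

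### Previous results

For point singularities, renormalised energies go back to Bethuel, Brezis and Hélein [BBH] and to Hardt and Lin [HL].

In higher dimensions, the best expansions I know of are Badran's. They concern an embedded $C^{1,1}$ submanifold $\Sigma$ with $\theta\equiv1$. With $M_\delta=\{\operatorname{dist}(\cdot,\operatorname{spt}T)>\delta\}$, he shows [B, Proposition 3.1] that
$$\int_{M_\delta}|du_0|^2=2\pi\mathcal H^{n-2}(\Sigma)\log\tfrac1\delta+W_M(\Sigma)+e(u_0)+o(1).\tag{1.1}$$
His Theorem B gives the same expansion for minimisers on $M_\delta$. It also states that
$$\mathfrak m_{s,p}(u_0)=\frac{2\pi\mathcal H^{n-2}(\Sigma)}{2-sp}+W_M(\Sigma)+e(u_0)+o(1)\tag{1.2}$$
when $s=1$ and when $p=2$. He conjectures (1.2) for general $(s,p)$. (I refer throughout to the arXiv version of [B].)

For general currents, Caselli, Freguglia and Picenni proved leading-order results. In our normalisation, $\varepsilon\,\mathfrak m_{s,p}$ $\Gamma$-converges to $2\pi$ times the mass, for $p=2$ [CFP1, CFP3] and for $s=1$ on Euclidean domains [CFP2].

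### New results

Let $(\lambda_k,\phi_k)$ be orthonormal eigenpairs of the Hodge Laplacian on $(n-2)$-forms. Let $\gamma$ be Euler's constant and $\psi=\Gamma'/\Gamma$. Define
$$Z_T(\varepsilon)=4\pi^2(2e^{-\gamma})^\varepsilon\sum_{\lambda_k>0}\frac{T(\phi_k)^2}{\lambda_k^{1+\varepsilon/2}},\qquad \kappa(\theta)=\log\frac\theta2-\psi\Big(\frac\theta2\Big)-\frac1\theta .$$
The quantity $Z_T$ is a Riesz energy of $T$. Euclidean analogues for curves appear in [O, CHKOP].

**Theorem 1 (expansion).** Assume (D) and let $u_0\in\mathscr H(T)$. Then $\varepsilon Z_T(\varepsilon)\to2\pi\mathbf M_2$ as $\varepsilon\to0$. As $(s,p)\to(1,2)$,
$$\mathfrak m_{s,p}(u_0)=Z_T(\varepsilon)+e(u_0)+2\pi\int_\Sigma\theta^2\Big(\frac\sigma\varepsilon\kappa(\theta)-\log\theta\Big)d\mathcal H^{n-2}+o\Big(1+\frac\sigma\varepsilon\Big).\tag{1.3}$$
The same formula holds for $\mathfrak m_{s,p}(T)$, with $\min_{\mathscr H(T)}e$ in place of $e(u_0)$.

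The error is $o(1)$ whenever $\sigma/\varepsilon$ is bounded, in particular for $p\le2$. The pointwise limit of $\varepsilon\,\mathfrak m_{s,p}(T)$ is $2\pi\int\theta^2$, whereas the $\Gamma$-limit is $2\pi\int\theta$.

**Theorem 2 (stability).** Assume (D) and let $u_0\in\mathscr H(T)$. There are $c,C,\eta_0>0$ such that, for $\eta\le\eta_0$ and every $u$ in the sector of $u_0$,
$$E_{s,p}(u)\ge E_{s,p}(u_0)+c\,E_{s,p}(u\bar u_0)-C\eta^2/\varepsilon .$$

For $p\le2$, therefore, $u_0$ minimises up to an error $O(\varepsilon)$, although its energy has order $1/\varepsilon$. Any minimiser $u$ in the sector satisfies $E_{s,p}(u\bar u_0)=O(\varepsilon)$.

By Theorem 1, the existence of a constant term depends only on the limit
$$W(T)=\lim_{\varepsilon\to0}\big(Z_T(\varepsilon)-2\pi\mathbf M_2/\varepsilon\big).$$
Call $x\in\Sigma$ *$(R,\ell)$-flat* if the following holds in normal coordinates $(z,z')\in T_x\Sigma\times(T_x\Sigma)^\perp$. In the cylinder $\{|z|,|z'|<R\}$, the current $T$ is $\theta(x)$ times the oriented graph of a $C^1$ function $f$ with $f(0)=0$ and $|Df|\le\ell\le 1$.

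**Theorem 3 (renormalised energy).** Assume (D).

(a) Suppose that, for some $a>0$ and all small $R$, the points that are not $(R,R^a)$-flat have $\mu$-measure at most $R^a$. Then $W(T)$ exists and is finite.

(b) Let $n\ge3$ and let $\Sigma$ be a closed embedded $C^1$ submanifold. Then $W(T)$ exists in $[-\infty,\infty)$. It is finite if and only if
$$\iint_{d(x,y)<\operatorname{inj}(M)/2}\frac{\operatorname{dist}(\exp_x^{-1}y,\,T_x\Sigma)^2}{d(x,y)^n}\,d\mu(x)\,d\mu(y)<\infty.\tag{1.4}$$
There are $C^1$ examples for which (1.4) fails.

(c) Suppose also that $\mu(B_r(x))\ge cr^{n-2}$ for $x\in\operatorname{spt}T$ and $r\le1$. If $\int_{M_\delta}|du_0|^2-2\pi\mathbf M_2\log\frac1\delta$ has a finite limit, then $W(T)$ exists and that limit is $W(T)+e(u_0)$. In particular, $W(T)=W_M(\Sigma)$ in the setting of (1.1).

Part (a) covers $C^{1,\alpha}$ submanifolds. It also covers cycles in a finite simplicial complex embedded by a bi-Lipschitz map that is $C^{1,\alpha}$ on each simplex: one discards a $CR$-neighbourhood of the $(n-3)$-skeleton.

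Since $\kappa(1)=\gamma+\log2-1\approx0.27$, we obtain the following.

**Corollary 4.** If $\theta\equiv1$ and $W(T)$ is finite, then
$$\mathfrak m_{s,p}(u_0)=\frac{2\pi\mathcal H^{n-2}(\Sigma)}{2-sp}\Big(1+(\gamma+\log2-1)(1-s)p\Big)+W(T)+e(u_0)+o\Big(1+\frac{1-s}{2-sp}\Big).$$

This has three consequences.

* Formula (1.2) holds along a sequence $(s,p)\to(1,2)$ if and only if $(1-s)/(2-sp)\to0$.
* For $p=2$, the term $2\pi(\gamma+\log2-1)\mathcal H^{n-2}(\Sigma)$ must be added to the $H^s$ formula of [B, Theorem B].
* If the energy is divided by $1+\kappa(1)\sigma$, the conjectured formula (1.2) holds whenever $\sigma/\varepsilon$ stays bounded.

We do not treat $sp\to2$ with $s$ far from $1$, and we do not revisit the minimisation on $M_\delta$.

The proof of Theorem 2 is a calibration along geodesics. It adapts the observation of Iwaniec and Sbordone [IS] that $|j|^{p-2}j$ is almost divergence-free when $j$ is divergence-free. Lemma 6 uses a subadditivity argument from [BBM] and the idea of controlling a phase by oscillations on lines, as in [MV].

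## 2. Preliminaries

Constants $c,C$ depend only on $M$, $T$ and $u_0$. We take $\eta\le1/20$ small. Since $|p-2|=|\sigma-\varepsilon|\le\eta$, we have $\eta^p+\eta^{p'}\le C\eta^2$, where $p'=p/(p-1)$.

Multiplying distances by $\lambda$ multiplies $E_{s,p}$ and $Z_T$ by $\lambda^{n-2+\varepsilon}$. It multiplies $e$ and $\mathcal H^{n-2}$ by $\lambda^{n-2}$. The theorems are invariant under this change, so we assume $\operatorname{inj}(M)\ge2$.

We use the standard short-time description of the heat kernel on functions and forms (see [L]). For $0<t\le1$ and $d=d(x,y)\le1$,
$$H_t(x,y)=(4\pi t)^{-n/2}e^{-d^2/4t}\big(P_{xy}+O(t+d^2)\big).\tag{2.1}$$
Here $P_{xy}$ is parallel transport, and the bracket is smooth up to $t=0$. For $d\ge1$, the kernel and its derivatives are $O(e^{-c/t})$. In particular, $|K_q-d^{-n-q}|\le Cd^{1-n-q}$.

### The energy along geodesics

Give the unit tangent bundle $SM$ its Liouville measure, with fibres of mass one. The geodesic flow $\xi\mapsto\xi_t$ preserves this measure. We regard functions and 1-forms on $M$ as functions on $SM$, and write $\delta_hu(\xi)=u(\xi_h)-u(\xi)$. The maximal operator
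$$\mathcal Mf(\xi)=\sup_{0<h\le1}\frac1h\int_0^h|f(\xi_t)|\,dt$$
is bounded on $L^r(SM)$, uniformly for $r\ge6/5$. This follows from the one-dimensional maximal theorem and invariance of the measure.

For $s<1$ put $N=|S^{n-1}|C_{s,p}$, and define
$$d\nu=Nh^{-1-q}\,d\xi\,dh\ \text{ on }SM\times(0,1),\qquad E^\flat(u)=\int|\delta_hu|^p\,d\nu .$$
Let $G(x)=|e^{ix}-1|^p$, and let $k_p$ be the average of $|\xi^1|^p$ over $S^{n-1}$, so that $k_2=1/n$. Then
$$\frac1N=k_q\Big(\frac1\sigma+\int_0^\infty\big(G(h)-h^p1_{h<1}\big)h^{-1-q}dh\Big).$$
The last integral is smooth in $(p,q)$ near $(2,2)$, and $q=p-\sigma$. Hence, for a dimensional constant $c_*$,
$$Nk_p=\sigma\big(1+c_*\sigma+O(\sigma\eta)\big).\tag{2.2}$$
Polar coordinates and the estimate on $K_q$ give
$$|E_{s,p}(u)-E^\flat(u)|\le C\sigma\Big(1+\int_0^1\|\delta_hu\|_p^p\,h^{-q}dh\Big).\tag{2.3}$$

For $u\in W^{1,p}$ we have $h^{-p}\|\delta_hu\|_p^p\to k_pE_{1,p}(u)$ as $h\to0$. Thus $E_{s,p}(u)\to E_{1,p}(u)$ as $s\uparrow1$. All our estimates are uniform in $s$, so the case $s=1$ follows by taking this limit. From now on $s<1$.

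### Linear estimates

Write $j=ju_0$ and fix $\beta=e^\gamma/8$. For $0<r\le1$ define the smooth co-closed forms
$$j_r=e^{-\beta r^2\Delta}j,\qquad Q_r=-r\partial_rj_r=4\pi\beta r^2\,d^*e^{-\beta r^2\Delta}\hat T .$$
By (2.1) and (D),
$$r|Q_r|+r^2|\nabla Q_r|\le C\Theta_r,\qquad \Theta_r\le C,\qquad\int_M\Theta_r\le Cr^2,\tag{2.4}$$
where $\Theta_r(x)=r^{2-n}\int e^{-c\,d(x,y)^2/r^2}d\mu(y)$. With $j_0=j$, we have
$$j_h=j_1+\int_h^1Q_r\,\frac{dr}r\qquad(0\le h\le1).\tag{2.5}$$
In particular $h|j_h|\le C$ and $\|j-j_h\|_1\le Ch$.

Define $w$ on $M$ and $m$ on $SM$ by
$$w^{3/2}=1+\sup_{0<r\le1}r^{-3/2}\Theta_r,\qquad m^{3/2}=w^{3/2}+\mathcal M(w^{3/2}).$$
Finally, set
$$a(\xi,h)=\int_0^hj(\xi_t)\,dt,\qquad Y_h=j_1+\int_h^1r^{2-p}Q_r\,\frac{dr}r,\qquad L(\xi,h)=p\,h^{p-1}Y_h(\xi).$$
Then $u_0(\xi_h)=e^{ia}u_0(\xi)$ almost everywhere, and $Y_h$ is co-closed. The function $L$ will be our calibration.

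**Lemma 5.** We have $\int_{SM}m^q\le C/\varepsilon$, $|j|\le Cw$, $|a|\le Chm$ and $|L|\le C\min(1,hw)^{p-1}$. Moreover, where $hm\le1$,
$$|G'(a)-L|\le C\eta(hm)^{p-1}+C(hm)^{5/4}.\tag{2.6}$$

*Proof.* Note that $\Theta_r\le C\Theta_{r'}$ for $r\le r'\le2r$. So if $w(x)>\lambda\ge2$, some dyadic $r$ satisfies $\Theta_r(x)\ge c(r\lambda)^{3/2}$. Necessarily $r\le C/\lambda$. By (2.4) and Chebyshev's inequality,
$$|\{w>\lambda\}|\le C\sum_{r\le C/\lambda\ \text{dyadic}}r^2(r\lambda)^{-3/2}\le C\lambda^{-2}.$$
Thus $\int w^q\le C/\varepsilon$. The maximal theorem gives the same bound for $m$.

Inserting $\Theta_r\le C\min(1,(rw)^{3/2})$ into (2.4) and (2.5) gives
$$|j_h|\le Cw,\qquad |j-j_h|+h|\nabla j_h|\le Ch^{1/2}w^{3/2},\qquad |Y_h|\le C\min(w,1/h)^{p-1}.$$
These imply the bounds on $j$, $a$ and $L$. Integrating the middle estimate along the geodesic gives
$$|a-hj_h(\xi)|\le C(hm)^{3/2}.$$

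Next, the substitution $t=rw$ gives
$$|Y_h-w^{p-2}j_h|\le C|1-w^{p-2}|+Cw^{p-1}\int_0^\infty|t^{2-p}-1|\min(1,t^{3/2})\frac{dt}{t^2}\le C\eta w^{p-1}.$$
Let $V(x)=|x|^{p-2}x$. On bounded sets, $|V(x)-x|\le C\eta$. Applying this to $x=j_h(\xi)/w$ yields
$$|L-pV(hj_h(\xi))|\le C\eta(hw)^{p-1}.$$
On bounded sets, $V$ is also uniformly $5/6$-Hölder, and $|G'(x)-pV(x)|\le C|x|^{p+1}$. Combining these facts proves (2.6). ∎

Integration in $h$ gives
$$\int\min(1,hm)^p\,d\nu\le C\int_{SM}m^q\le C/\varepsilon.\tag{2.7}$$
Also $\|\delta_hu_0\|_p^p\le C\|\delta_hu_0\|_{3/2}^{3/2}\le Ch^{3/2}$. Hence $u_0\in W^{s,p}\cap W^{1,q}$, and by (2.3),
$$E_{s,p}(u_0)=E^\flat(u_0)+O(\sigma).\tag{2.8}$$

## 3. Stability

We treat all sectors at once. Let
$$v=e^{i\varphi}v_\alpha\in W^{s,p},\qquad \varphi\in W^{s,p}+W^{1,q},\qquad \int_M\varphi=0,$$
where $v_\alpha:M\to S^1$ is smooth and $jv_\alpha=\alpha$ is harmonic. Write $|\alpha|$ for the $L^2$ norm of $\alpha$. Put
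$$b(\xi,h)=\delta_h\varphi(\xi)+\int_0^h\alpha(\xi_t)\,dt .$$
Then $E^\flat(v)=\int G(b)\,d\nu$ and $E^\flat(u_0v)=\int G(a+b)\,d\nu$.

The energy sees $b$ only modulo $2\pi$. The next lemma controls $b$ itself.

**Lemma 6.** There is $g\ge0$ on $SM$ with $\int g^q\le CE^\flat(v)$ such that, for each $h\in(0,1]$,
$$|b|\le(hg)^s+hg\quad\text{a.e. on }SM.$$

*Proof.* Define $f\ge0$ by $f^p=\sigma\int_0^1|\delta_kv|^pk^{-1-q}dk$. Then $\int f^p\le CE^\flat(v)$.

By Fubini's theorem and invariance, the restriction of $\varphi$ to almost every geodesic lies locally in $W^{s,p}+W^{1,q}$. Since $q>1$, it has a continuous representative. Fix such a geodesic, and write $v(t)$ and $f(t)$ for the restrictions.

Let $I$ be an interval of length $\ell\le1$, and let $\omega(k)=\int_{I\cap(I-k)}|v(t+k)-v(t)|\,dt$. Then $\omega(k)\le l\,\omega(k/l)$ for every integer $l\ge1$. For $0<\rho\le\ell$, the choice $l=\lceil\ell/\rho\rceil$ gives
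$$\frac1{\ell^2}\int_0^\ell\omega\le\frac l\ell\int_0^{\ell/l}\frac{\omega(k)}k\,dk\le\frac2\rho\int_0^\rho\frac{\omega(k)}k\,dk .$$
The probability density $\sigma\ell^{-\sigma}k^{\sigma-1}$ on $(0,\ell)$ is decreasing, so it is a mixture of uniform densities on intervals $(0,\rho)$. Averaging over $\rho$ and using Jensen's inequality, we get
$$\frac1{\ell^2}\iint_{I\times I}|v(t)-v(t')|\le4\int_0^\ell\frac{\omega(k)}k\,\sigma\ell^{-\sigma}k^{\sigma-1}dk\le4\ell^{s-1}\int_If\le 4\ell^{s-2/3}\|f\|_{L^{3/2}(I)}.$$
Summing over dyadic subintervals shrinking to a point gives
$$\operatorname{osc}_Iv\le C\ell^{s-2/3}\|f\|_{L^{3/2}(I)}.\tag{3.1}$$

Let $F=(\mathcal M(f^{3/2}))^{2/3}$. If $|b|\le1$, then $|b|\le2|e^{ib}-1|\le Ch^sF$.

If $|b|>1$, let $l=\lfloor|b|\rfloor$. By continuity, $[0,h]$ contains $l$ non-overlapping intervals $I_i$ across each of which the phase changes by $\pm1$. By (3.1), $|I_i|^{1-3s/2}\le C\int_{I_i}f^{3/2}$. Summing and using convexity gives
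$$l\,(h/l)^{1-3s/2}\le ChF^{3/2}.$$
Hence $|b|\le2l\le ChF^{1/s}$.

Take $g=CF^{1/s}$. The maximal theorem gives $\int g^q\le C\int f^p$. ∎

**Lemma 7.** Let $B=\|g\|_q^s+\|g\|_q$. Then $|\alpha|\le CB$ and
$$N\int_0^1\Big|\int_{SM}Lb\,d\xi\Big|\,h^{-1-q}dh\le C\sigma B+C|\alpha|.$$

*Proof.* We first show that every smooth co-closed 1-form $Y$ satisfies
$$\Big|\int_{SM}Y\,\delta_h\varphi\Big|\le C\|Y\|_\infty\big(h^2\|\delta_h\varphi\|_1+h^3\|\varphi\|_1\big).\tag{3.2}$$
Let $J(\xi,h)$ be the Jacobian of the exponential map at $h\xi$. The flux of $Y$ through each geodesic sphere vanishes, so $\int_{S_xM}Y(\xi_h)J(\xi,h)\,d\xi=0$. Multiply by $\varphi(x)$, integrate in $x$, and apply the measure-preserving involution $\xi\mapsto-\xi_h$. This gives
$$\int_{SM}Y(\xi)\varphi(\xi_h)\tilde J=0,\qquad\tilde J=J(-\xi_h,h)=1-\tfrac{h^2}6\operatorname{Ric}(\xi,\xi)+O(h^3).$$
Since $Y$ is odd in $\xi$, we also have $|\int Y(\xi)\varphi(\xi)\tilde J|\le Ch^3\|Y\|_\infty\|\varphi\|_1$. Subtracting and using $|\tilde J-1|\le Ch^2$ proves (3.2).

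Lemma 6 gives $\|b(\cdot,h)\|_1\le Ch^sB$. Hence $\|\delta_h\varphi\|_1\le Ch^s(B+|\alpha|)$. Since $M$ is connected and $\int\varphi=0$,
$$\|\varphi\|_1\le C\iint_{d(x,y)<1}|\varphi(x)-\varphi(y)|\le C(B+|\alpha|).$$
Pair $b$ with $\alpha$ and use (3.2) with $Y=\alpha$. All norms on harmonic forms are equivalent, so
$$\frac hn|\alpha|^2\le C|\alpha|B+Ch^2|\alpha|(B+|\alpha|).$$
Choosing a small fixed $h$ gives $|\alpha|\le CB$.

Now apply (3.2) with $Y=ph^{p-1}Y_h$, and use both bounds on $L$ from Lemma 5:
$$\Big|\int_{SM}Lb\Big|\le Ch^{2+s}B+Ch^p|\alpha|\int_Mw^{p-1}.$$
The last integral is bounded. Since $N\le C\sigma$ and $\int_0^1h^{p-1-q}dh=1/\sigma$, the lemma follows. ∎

**Proposition 8.** For small $\eta$, we have $|\alpha|^{3/2}\le C(1+E_{s,p}(v))$ and
$$E_{s,p}(u_0v)\ge E_{s,p}(u_0)+cE_{s,p}(v)-C\eta^2/\varepsilon-C|\alpha|.$$

The case $\alpha=0$ is Theorem 2.

*Proof.* Put $D=G(a+b)-G(a)-Lb$. Let $\mathcal G=\{h(m+g)\le c_1\}$, where $c_1\in(0,1)$ is so small that $|a|,|b|\le1/4$ on $\mathcal G$.

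*Step 1: on $\mathcal G$.* For $0<|x|\le1/2$ we have $G''(x)\ge c|x|^{p-2}$. Hence
$$G(a+b)-G(a)-G'(a)b\ge c(|a|+|b|)^{p-2}b^2\ge c'|b|^p-C\eta^2|a|^p.$$
To see the second inequality, distinguish two cases. If $|b|\le\eta|a|$, then $|b|^p\le C\eta^2|a|^p$. Otherwise $(|a|+|b|)^{p-2}\ge(\eta/2)^\eta|b|^{p-2}$.

Using (2.6), Young's inequality and Lemma 6, we obtain
$$D\ge cG(b)-C\eta^2(hm)^p-C(hm)^{5/4}(hg)^s\quad\text{on }\mathcal G.$$
We integrate the error terms over $h\le1/m$. By (2.7) and $5/4+s-q\ge1/5$,
$$\int_{\mathcal G}D\,d\nu\ge c\int_{\mathcal G}G(b)\,d\nu-C\frac{\eta^2}\varepsilon-C\sigma\int_{SM}g^sm^{q-s}.$$

*Step 2: off $\mathcal G$.* Since $G$ is Lipschitz and $L$ is bounded, $D\ge G(b)-C|b|$. By Lemma 6,
$$\int_{\mathcal G^c}|b|\,d\nu\le C\sigma\int_{SM}\int_{c_1/(m+g)}^\infty\frac{(hg)^s+hg}{h^{1+q}}\,dh\,d\xi\le C\sigma\int_{SM}\big(g^sm^{q-s}+g^q\big).$$
This bound, together with Hölder's inequality on $\mathcal G$, also shows that $Lb\in L^1(\nu)$.

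*Step 3: conclusion.* For every $\tau>0$, Young's inequality gives $\sigma g^sm^{q-s}\le\tau g^q+C_\tau\eta^2m^q$. Taking $\tau$ small and then $\eta$ small, we get
$$\int D\,d\nu\ge cE^\flat(v)-C\eta^2/\varepsilon.$$
Now $E^\flat(u_0v)-E^\flat(u_0)=\int D\,d\nu+\int Lb\,d\nu$. We have $B^{3/2}\le C(1+E^\flat(v))$ and $\sigma\le\eta^2/\varepsilon$. So Lemma 7 proves both assertions with $E^\flat$ in place of $E_{s,p}$.

Finally, $|\delta_hv|\le\min(2,|b|)\le C(hg)^s$, so $\|\delta_hv\|_p^p\le Ch^qE^\flat(v)$. By (2.3), replacing $E^\flat$ by $E_{s,p}$ changes the energies of $u_0$, $v$ and $u_0v$ by at most $C\sigma(1+E^\flat(v))$. These errors are absorbed for small $\eta$. ∎

## 4. The energy of the harmonic map

### A blow-up lemma

Let $\Pi(t)=(1+t)^{-n-1/4}$ and
$$U_h(x)=h^{2-n}\int\Pi(d(x,y)/h)\,d\mu(y),\qquad0<h\le1 .$$
Then $ch^{9/4}\le U_h\le C$, and $U_h(x')\le CU_h(x)$ when $d(x,x')\le h$. For $r\ge h$ we have $\Theta_r\le C\min(1,(r/h)^{9/4}U_h)$. So (2.4) and (2.5) give
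$$h|Q_h|\le CU_h,\qquad h|j_h|\le CU_h^{4/9},\qquad h^2|\nabla j_h|\le CU_h^{8/9}.\tag{4.1}$$

For $y\in\Sigma$ put $\Phi_h(z)=\exp_y(hz)$. For $\mu$-a.e. $y$, the rescalings of $T$ and $\mu$ under $\Phi_h^{-1}$ converge weakly to the plane $T_y\Sigma$ with multiplicity $\theta=\theta(y)$ [S]. By (D), $\theta$ is bounded.

Let $(|z^\perp|,\vartheta)$ be suitably oriented polar coordinates normal to $T_y\Sigma$. The heat evolution of the flat vortex $\theta\,d\vartheta$ is
$$j^\theta_\rho=\chi(|z^\perp|/\rho)\,d\vartheta,\qquad\chi(t)=\theta\big(1-e^{-t^2/4\beta}\big).$$
At such points $y$, for each $\rho>0$, we have locally uniformly as $h\to0$
$$\Phi_h^*Q_{\rho h}\to-\rho\partial_\rho j_\rho^\theta,\qquad\Phi_h^*j_{\rho h}\to j^\theta_\rho.\tag{4.2}$$
The first limit follows from (2.1) and weak convergence, with (D) controlling the tails. The second follows from the first by (2.5) and dominated convergence, since $|\Phi_h^*Q_{\rho h}|\le C/\rho$.

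**Lemma 9.** Let $h\to0$ along a sequence, and let $I_h$ be Borel functions on $M$ with $|I_h|\le CU_h$. Suppose that, for $\mu$-a.e. $y$, we have $I_h(\Phi_h(z))\to I^{\theta(y)}(|z^\perp|)$ for a.e. $z$. Then $|h^{-2}\int_MI_h|\le C$ and
$$h^{-2}\int_MI_h\to2\pi\int_\Sigma\int_0^\infty I^{\theta}(t)\,t\,dt\,d\mathcal H^{n-2}.$$

*Proof.* By Fubini's theorem,
$$h^{-2}\int_MI_h=\int\Big(h^{-n}\int_M\Pi(d(x,y)/h)\frac{I_h(x)}{U_h(x)}\,dx\Big)d\mu(y).$$
The bracket is uniformly bounded. By weak convergence and (D), $U_h(\Phi_h(z))\to\theta\int_{T_y\Sigma}\Pi(|z^\perp+z'|)\,dz'$. Since $\Pi(|z|)$ is integrable on $\mathbb R^n$, the bracket converges to $\theta^{-1}\int_{\mathbb R^2}I^\theta(|z^\perp|)\,dz^\perp$. Dominated convergence in $y$ finishes the proof. ∎

### Two constants of the flat vortex

Recall that $\int_0^X(1-e^{-x})\frac{dx}x=\log X+\gamma+o(1)$, and note that $(1-e^{-x})^2=2(1-e^{-x})-(1-e^{-2x})$. With our choice $\beta=e^\gamma/8$, these give
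$$\int_0^R\chi^2\,\frac{dt}t=\theta^2\log R+o(1)\qquad(R\to\infty).\tag{4.3}$$

Let $u^\theta=e^{i\theta\vartheta}$. For $|z^\perp|=t$, let $F_\theta(t)$ be $n$ times the average of $|u^\theta(z+\xi)-u^\theta(z)|^2$ over $\xi\in S^{n-1}$. This function is bounded, and equals $\theta^2t^{-2}+O(t^{-3})$ at infinity.

**Lemma 10.**
$$\int_0^\infty\big(F_\theta-\chi^2t^{-2}\big)\,t\,dt=\theta^2\big(\kappa(\theta)-\log\theta-c_*\big).$$

*Proof.* Call the integral $X$. By (4.3), $X=\int_0^\infty(F_\theta-\theta^2t^{-2}1_{t>1})\,t\,dt$.

For $0\le a<2$, the planar Fourier transform of $|z|^{-a}e^{i\theta\vartheta}$ is
$$2\pi i^{-\theta}\,2^{1-a}\frac{\Gamma((\theta+2-a)/2)}{\Gamma((\theta+a)/2)}\,|k|^{a-2}e^{i\theta\arg k},$$
as a principal value if $a=0$ [SW, Chapter IV, §4]. Taking $a=0$ and $a=2s$ gives
$$\Delta^su^\theta=4^s\,\frac\theta2\,\frac{\Gamma(\theta/2+s)}{\Gamma(\theta/2+1-s)}\,|z^\perp|^{-2s}u^\theta .$$
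Take $p=2$, so that $\sigma=\varepsilon=2-2s$. Using $\psi(x+1)=\psi(x)+1/x$, the coefficient is
$$\theta^2\Big(1-\varepsilon\big(\log2+\psi(\theta/2)+1/\theta\big)+O(\varepsilon^2)\Big).$$
This coefficient is the value of $\operatorname{Re}(\overline{u^\theta}\Delta^su^\theta)$ at $|z^\perp|=1$. By the singular integral formula for $\Delta^s$ and (2.2), it also equals
$$C_{s,2}\int_{\mathbb R^n}\frac{|u^\theta(z+\zeta)-u^\theta(z)|^2}{|\zeta|^{n+2s}}\,d\zeta=\frac Nn\int_0^\infty F_\theta\,t^{1-\varepsilon}dt=\theta^2+\varepsilon(X+c_*\theta^2)+O(\varepsilon^2).$$
Comparing the coefficients of $\varepsilon$ proves the lemma. ∎

### Proof of Theorem 1

*Step 1: the quadratic quantity.* Put $\mathcal I(r)=\|j_r\|_2^2$. Then $-r\mathcal I'(r)=r^{-2}\int_M2\langle rj_r,rQ_r\rangle$. By (4.1), (4.2) and Lemma 9, this is bounded, and as $r\to0$ it tends to
$$2\pi\int_\Sigma\int_0^\infty2\chi\chi'\,dt\,d\mathcal H^{n-2}=2\pi\mathbf M_2.$$
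Consequently
$$\mathcal Z(\varepsilon):=\varepsilon\int_0^1r^{\varepsilon-1}\mathcal I(r)\,dr=\mathcal I(1)-\int_0^1r^\varepsilon\mathcal I'(r)\,dr=\frac{2\pi\mathbf M_2+o(1)}\varepsilon.\tag{4.4}$$
The Hodge decomposition gives
$$\mathcal I(r)=e(u_0)+4\pi^2\sum_{\lambda_k>0}\lambda_k^{-1}e^{-2\beta r^2\lambda_k}T(\phi_k)^2.\tag{4.5}$$
Also
$$\varepsilon\int_0^\infty r^{\varepsilon-1}e^{-2\beta r^2\lambda}dr=\Gamma(1+\tfrac\varepsilon2)(2\beta\lambda)^{-\varepsilon/2}=(2e^{-\gamma})^\varepsilon\lambda^{-\varepsilon/2}\big(1+O(\varepsilon^2)\big).$$
After summing over $k$, the range $r>1$ contributes $O(\varepsilon)$. Hence
$$\mathcal Z(\varepsilon)=Z_T(\varepsilon)+e(u_0)+O(\varepsilon).\tag{4.6}$$
In particular $\varepsilon Z_T(\varepsilon)\to2\pi\mathbf M_2$.

*Step 2: changing the exponent.* Put $P(r)=\int_M|j_r|^p$. Differentiating gives
$$-rP'(r)=r^{2-p}\big(-r\mathcal I'(r)+(p-2)A_1(r,p)\big),$$
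where
$$A_1(r,p)=r^{-2}\int_M\frac{p|rj_r|^{p-2}-2}{p-2}\langle rj_r,rQ_r\rangle .$$
The map $(x,p)\mapsto(p|x|^{p-2}-2)x/(p-2)$ extends continuously to $p=2$, with value $(1+2\log|x|)x$. By Lemma 9, $A_1$ is bounded, and as $(r,p)\to(0,2)$,
$$A_1\to2\pi\int_\Sigma\int_0^\infty\Big(1+2\log\frac\chi t\Big)\chi\chi'\,dt\,d\mathcal H^{n-2}=2\pi\int_\Sigma\theta^2\log\theta\,d\mathcal H^{n-2}.\tag{4.7}$$
For the equality, write the integrand as $(\chi^2\log(\chi/t))'+\chi^2/t$ and use (4.3).

We have $P(1)=\mathcal I(1)+O(\eta)$ and $\sigma+2-p=\varepsilon$. Fubini's theorem therefore gives
$$\sigma\int_0^1h^{\sigma-1}P(h)\,dh=P(1)-\int_0^1r^\sigma P'\,dr=\mathcal Z(\varepsilon)+(\sigma-\varepsilon)\int_0^1r^{\varepsilon-1}A_1\,dr+O(\eta).\tag{4.8}$$

*Step 3: the nonlocal term.* Put
$$A_2(h,p)=\frac1{k_ph^2}\int_{SM}\big(G(a)-|hj_h(\xi)|^p\big)\,d\xi.$$
We claim that $A_2$ is bounded and that, as $(h,p)\to(0,2)$,
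$$A_2\to2\pi\int_\Sigma\theta^2\big(\kappa(\theta)-\log\theta-c_*\big)\,d\mathcal H^{n-2}.\tag{4.9}$$

Fix $\rho\in(0,1]$ and replace $a$ by $a^\rho=\int_0^hj_{\rho h}(\xi_t)\,dt$. We have $\|a-a^\rho\|_1\le C\rho h^2$, and $G$ is Lipschitz. So this replacement changes $A_2$ by $O(\rho)$, uniformly in $h$ and $p$. The same holds in the flat model, because $\|j^\theta_\rho-\theta\,d\vartheta\|_{L^1(\mathbb R^2)}\le C\rho$.

For $\rho h\le r\le h$ we have $\Theta_r\le C_\rho U_h$. Together with (4.1), this gives $|a^\rho-hj_h(\xi)|\le C_\rho U_h^{8/9}$. Since $|G(x)-|x|^p|\le C|x|^{p+2}$, it follows that
$$\big|G(a^\rho)-|hj_h(\xi)|^p\big|\le C_\rho U_h^{4(p+1)/9}\le C_\rho U_h .$$
Taking $\rho=1$ shows that $A_2$ is bounded.

For fixed $\rho$, apply Lemma 9 to the fibre average of $G(a^\rho)-|hj_h(\xi)|^p$. Its hypothesis holds by (4.2), since rescaled geodesics converge to straight lines. Letting $\rho\to0$ shows that $A_2$ tends to $2\pi\int_\Sigma\int_0^\infty(F_\theta-\chi^2t^{-2})\,t\,dt\,d\mathcal H^{n-2}$. Lemma 10 now gives (4.9).

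*Step 4: one sector.* By the definition of $A_2$,
$$E^\flat(u_0)=\frac{Nk_p}\sigma\Big(\sigma\int_0^1h^{\sigma-1}P(h)\,dh+\sigma\int_0^1h^{\varepsilon-1}A_2\,dh\Big).$$
The probability measures $\varepsilon h^{\varepsilon-1}dh$ concentrate at $0$. Using (2.2), (4.4) and (4.7)–(4.9), we obtain
$$\begin{aligned}E^\flat(u_0)={}&\mathcal Z(\varepsilon)+2\pi c_*\mathbf M_2\frac\sigma\varepsilon+2\pi\frac{\sigma-\varepsilon}\varepsilon\int_\Sigma\theta^2\log\theta\\&+2\pi\frac\sigma\varepsilon\int_\Sigma\theta^2\big(\kappa(\theta)-\log\theta-c_*\big)+o(\eta/\varepsilon).\end{aligned}$$
The terms containing $c_*$ cancel, and $\eta/\varepsilon=1+\sigma/\varepsilon$. By (2.8) and (4.6), $E_{s,p}(u_0)$ has the expansion (1.3). Theorem 2 gives
$$0\le E_{s,p}(u_0)-\mathfrak m_{s,p}(u_0)\le C\eta^2/\varepsilon=o(\eta/\varepsilon),$$
which proves (1.3).

*Step 5: all sectors.* Choose $u_0$ minimising $e$. The upper bound for $\mathfrak m_{s,p}(T)$ follows from (1.3). By Proposition 8,
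$$\mathfrak m_{s,p}(u_0v_\alpha)\ge E_{s,p}(u_0)+c|\alpha|^{3/2}-C-C\eta^2/\varepsilon.$$
Along a sequence with $\eta/\varepsilon\to\infty$, this is already the required lower bound. Along a sequence with $\eta/\varepsilon$ bounded, it restricts the infimum to a fixed finite set of lattice points $\alpha$, and we apply (1.3) to each of them. Every sequence has a subsequence of one of these two types. ∎

## 5. Proof of Theorem 3

Put
$$D_t(x)=\theta(x)-4\pi t\int\langle\vec T(x),H_t(x,y)\vec T(y)\rangle\,d\mu(y).$$
By (D), this is uniformly bounded for $t\le1$. Differentiating (4.5) gives $-r\mathcal I'(r)=2\pi\mathbf M_2-2\pi\int D_{2\beta r^2}\,d\mu$. Hence, by (4.4) and (4.6),
$$Z_T(\varepsilon)-\frac{2\pi\mathbf M_2}\varepsilon=\mathcal I(1)-e(u_0)-2\pi\int_0^1r^{\varepsilon-1}\int D_{2\beta r^2}\,d\mu\,dr+O(\varepsilon).\tag{5.1}$$

Let $k=n-2$, and let $x$ be $(R,\ell)$-flat with $R\le1/2$. In normal coordinates at $x$, the parallel transport of the covector dual to $\vec T(x)$ is $dz^1\wedge\dots\wedge dz^k+O(d^2)$. Integrating this form over the graph and using (2.1) and (D), we get
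$$D_t(x)=\theta(x)\int_{|z|<R}\frac{e^{-|z|^2/4t}}{(4\pi t)^{k/2}}\Big(1-e^{-|f(z)|^2/4t}\Big)dz+O\big(t+e^{-cR^2/t}\big).\tag{5.2}$$

**(a)** The integral in (5.2) is at most $C\ell^2$. Take $R=t^{1/4}$ and $\ell=R^a$, and use the boundedness of $D_t$ at the remaining points. This gives $\int|D_t|\,d\mu\le Ct^{a'}$ for some $a'>0$. Dominated convergence in (5.1) proves (a).

**(b)** The multiplicity is locally constant because $\partial T=0$. So all points are $(R,1)$-flat for one fixed $R$. The error in (5.2) is integrable against $dt/t$ on $(0,1)$, and the main term is nonnegative. By monotone convergence in (5.1), $W(T)$ exists in $[-\infty,\infty)$. It is finite exactly when the main term is integrable against $d\mu\,dt/t$ near $t=0$.

Since $k\ge1$, large $t$ contribute a bounded amount. The integral of the main term against $dt/t$ over $(0,\infty)$ is a constant multiple of
$$\theta(x)\int_{|z|<R}\Big(|z|^{-k}-\big(|z|^2+|f(z)|^2\big)^{-k/2}\Big)dz.$$
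As $|f(z)|\le|z|$, this is comparable to $\int_{|z|<R}|f(z)|^2|z|^{-n}dz$. Integration in $x$ gives the criterion (1.4).

For the example, let $M=(\mathbb R/2\pi\mathbb Z)^3$ and
$$f(t)=\sum_{i\ge1}2^{-i}N_i^{-1}\cos(N_it),\qquad N_i=2^{4^i}.$$
The two $C^1$ curves $t\mapsto(t,f(t),0)$ and $t\mapsto(-t,0,\pi)$ together form a boundary. By Parseval's identity,
$$\int_0^{2\pi}|f(t+h)-f(t)-hf'(t)|^2dt\ge ch^2\sum_{N_ih\ge4}4^{-i}.$$
The integral of the right side against $h^{-3}dh$ on $(0,1)$ diverges, because $\sum4^{-i}\log N_i=\infty$. So (1.4) fails.

**(c)** We apply Lemma 9 to $I_h=h^2\big(|j_h|^2-1_{M_h}|j|^2\big)$.

Off $M_h$, the lower density bound gives $U_h\ge c$. On $M_h$ we have $\Theta_r\le C(r/h)^{9/4}U_h$ for $r\le h$, and therefore
$$h|j-j_{\rho h}|\le C\rho\,U_h\qquad(0<\rho\le1).$$
Hence $|I_h|\le CU_h$ everywhere. The lower density bound also implies that $h^{-1}\operatorname{dist}(\Phi_h(z),\operatorname{spt}T)\to|z^\perp|$ at $\mu$-a.e. $y$. Together with (4.2) and the last display, this shows that
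$$I^\theta(t)=(\chi^2-\theta^21_{t>1})\,t^{-2}.$$
By (4.3), $\int_0^\infty I^\theta\,t\,dt=0$. Thus $\mathcal I(\delta)=\int_{M_\delta}|du_0|^2+o(1)$.

Insert this into the definition of $\mathcal Z$ in (4.4), and use $\varepsilon\int_0^1r^{\varepsilon-1}\log\frac1r\,dr=1/\varepsilon$. Then (4.6) proves (c). ∎
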